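\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ex}{{\rm ex}}
\newenvironment{proof}{\noindent{\bf Proof:} }{\hfill$\square$\medskip}
\begin{document}
\title{Tur\'an number of the odd-ballooning of complete bipartite graphs with triangles allowed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd-ballooning of a graph is obtained by enlarging each edge to an odd cycle, different cycles using different new vertices. Peng and Xia found the Tur\'an number of the odd-balloonings of $K_{s,t}$, $2\le s\le t$, in which no cycle is a triangle. It exceeds the size of the join of $K_{s-1}$ and a balanced complete bipartite graph by $t^2-3t+3$. We remove the restriction on the cycles. For $t\ge5$, the same formula holds as soon as one vertex of the smaller class lies in at most three triangles, and three cannot be replaced by four. If one such vertex lies in $\tau\ge4$ triangles, then the formula holds for $t\ge C_\tau s^{\lfloor\tau/2\rfloor-1}$, which is best possible up to the constant. For an arbitrary odd-ballooning the excess is $O(st^2+s^{5/2}t(5/4)^s)$. This order is attained, for all $s$ and $t$, when every cycle is a triangle.
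\end{abstract}

\section{Introduction}
For a graph $L$, the {\it Tur\'an number} $\ex(n,L)$ is the largest size of an $n$-vertex graph with no copy of $L$. A graph attaining it is an {\it extremal graph} for $L$. Write $T_p(n)$ for the balanced complete $p$-partite graph on $n$ vertices, and $G\otimes G'$ for the join of $G$ and $G'$. The Erd\H{o}s--Stone--Simonovits theorem \cite{ES,ES1} gives $\ex(n,L)=e(T_p(n))+o(n^2)$ whenever $\chi(L)=p+1\ge3$. Exact results are much rarer. Several of them involve $f(\nu,\Delta)$, the largest size of a graph with matching number at most $\nu$ and maximum degree at most $\Delta$.

\begin{theorem}[Chv\'atal--Hanson \cite{CH}]\label{CH}
For $\nu,\Delta\ge1$,
\[
f(\nu,\Delta)=\nu\Delta+\left\lfloor\frac\Delta2\right\rfloor\left\lfloor\frac{\nu}{\lceil\Delta/2\rceil}\right\rfloor\le\nu(\Delta+1).
\]
\end{theorem}

Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} proved that $t$ triangles with a common vertex have Tur\'an number $\lfloor n^2/4\rfloor+f(t-1,t-1)$ for large $n$. This has been extended in two directions. In the first, each edge of a graph $L$ is enlarged to a clique $K_{p+1}$ with its own new vertices, which gives the {\it edge blow-up} $L^{p+1}$; see \cite{CGPW,Liu,Yuan}. For complete bipartite graphs, a general theorem of Yuan has the following consequence.

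\begin{theorem}[Yuan \cite{Yuan}]\label{Yuan}
If $s\le t$, $p\ge3$ and $n$ is large, then
\[
\ex(n,K_{s,t}^{p+1})\le e(K_{s-1}\otimes T_p(n-s+1))+f(t-1,t-1).
\]
\end{theorem}

In the second direction, each edge is enlarged to an odd cycle with its own new vertices, and the lengths may differ. The result is an {\it odd-ballooning} of $L$. Odd-balloonings have been studied for stars \cite{HQL,Yuan3}, paths and cycles \cite{ZKS}, trees \cite{ZC}, general bipartite graphs \cite{ZY,Zhang}, and some $3$-chromatic graphs \cite{CFZ,FHLS}.

To state the result for $K_{s,t}$, put
\[
h(n,s)=e(K_{s-1}\otimes T_2(n-s+1))=\left\lfloor\frac{(n-s+1)^2}{4}\right\rfloor+(s-1)(n-s+1)+\binom{s-1}2.
\]
Let $H$ be $K_{t-1,t-1}$ minus a matching of $t-2$ edges, so that $e(H)=t^2-3t+3$. Let $G_{s,t}$ be $K_{s-1}\otimes T_2(n-s+1)$ with a copy of $H$ placed in one class of $T_2(n-s+1)$. Either class may be used.

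\begin{theorem}[Peng--Xia \cite{PX}]\label{PX}
Let $2\le s\le t$ and $s+t\ge6$. If $F$ is an odd-ballooning of $K_{s,t}$ in which every cycle has length at least five, then $\ex(n,F)=h(n,s)+t^2-3t+3$ for large $n$. For $t\ge4$ the only extremal graph is $G_{s,t}$.
\end{theorem}

Yan \cite{Yan} had treated $K_{2,3}$ with five-cycles, and Zhang \cite{Zhang} later found all extremal graphs for $s=t=3$. The results of \cite{ZC,Zhang} allow triangles, but only on edges at leaves. Apart from the case $K_{2,2}=C_4$ (see \cite{Liu}), we know of no result on $K_{s,t}$ with $s\ge2$ that allows a triangle. In particular, the graph $K_{s,t}^3$, where the two directions meet, is covered by neither Theorem \ref{Yuan} nor Theorem \ref{PX}. This paper treats all odd-balloonings of $K_{s,t}$.

Let $F$ be an odd-ballooning of $K_{s,t}$, where $2\le s\le t$. Let $A$ and $B$ be the classes of $K_{s,t}$, with $|A|=s$, and let $C_{a,b}$ be the cycle on the edge $ab$. Define
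\[
\tau(F)=\min_{a\in A}\,|\{b\in B: C_{a,b}\text{ is a triangle}\}|,
\]
and let $a_0\in A$ attain the minimum. When $s=t$, we name the classes so that $\tau(F)$ is as small as possible. Our first result contains Theorem \ref{PX}. It restricts only the cycles through one vertex.

\begin{theorem}\label{exact}
For each $\tau\ge4$ there is a constant $C_\tau$ such that the following holds. Let $F$ be an odd-ballooning of $K_{s,t}$, where $2\le s\le t$, and let $\tau=\tau(F)$. Suppose that
\[
{\rm(a)}\ \ \tau\le\min\{3,t-2\},\qquad\text{or}\qquad{\rm(b)}\ \ \tau\ge4\ \text{ and }\ t\ge C_\tau s^{\lfloor\tau/2\rfloor-1}.
\]
Then, for $n$ large enough,
\[
\ex(n,F)=h(n,s)+t^2-3t+3.
\]
Moreover, $G_{s,t}$ is the only extremal graph if $t\ge4$.
\end{theorem}

The number three in (a) and the exponent in (b) are best possible.

\begin{theorem}\label{sharp}
For each $\tau\ge4$ there is $c_\tau>0$, with $c_4=c_5=1.1$, such that the following holds. If $s$ is large in terms of $\tau$ and $s\le t\le c_\tau s^{\lfloor\tau/2\rfloor-1}$, then some odd-ballooning $F$ of $K_{s,t}$ with $\tau(F)=\tau$ satisfies $\ex(n,F)>h(n,s)+t^2$ for all large $n$.
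\end{theorem}

Without any hypothesis, we determine the Tur\'an number up to an additive constant, and we find the order of this constant in the worst case.

\begin{theorem}\label{general}
There are absolute constants $c,C>0$ such that the following holds. Let $2\le s\le t$ and $\Phi(s,t)=st^2+s^{5/2}\,t\,(5/4)^s$. For every odd-ballooning $F$ of $K_{s,t}$ and $n$ large enough,
\[
t^2-3t+3\le\ex(n,F)-h(n,s)\le C\,\Phi(s,t).
\]
Moreover, $\ex(n,K_{s,t}^3)-h(n,s)\ge c\,\Phi(s,t)$ for $n$ large enough.
\end{theorem}

Thus $\ex(n,K_{s,t}^3)=h(n,s)+\Theta(\Phi(s,t))$. The additive constant is exponential in $s$, while it is below $t^2$ in Theorems \ref{Yuan} and \ref{PX}. So neither theorem extends to $K_{s,t}^3$. We do not determine the exact constant outside the range of Theorem \ref{exact}.

Peng and Xia use a theorem of Simonovits \cite{S2} which requires a linear forest in the decomposition family. For $s\ge3$, the decomposition family of $K_{s,t}^3$ contains no linear forest, so we start from stability instead.

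For disjoint vertex sets $X$ and $Y$, we write $e(X)$ for the number of edges in $X$ and $\overline e(X,Y)$ for the number of non-edges between $X$ and $Y$. The matching number is denoted by $\nu$. Disjoint subgraphs are always vertex-disjoint.

Section 2 describes the structure of extremal graphs. Theorems \ref{exact}, \ref{sharp} and \ref{general} are proved in Sections 3, 4 and 5.

\section{Preliminaries}
We need two classical results.

\begin{theorem}[Erd\H{o}s--Simonovits \cite{E67,E68,S1}]\label{stab}
If $\chi(L)=3$ and $G$ is an $n$-vertex extremal graph for $L$, then $\delta(G)\ge n/2-o(n)$, and $G$ is obtained from $T_2(n)$ by adding and deleting $o(n^2)$ edges.
\end{theorem}

\begin{theorem}[Erd\H{o}s--Rado \cite{ER}]\label{sun}
Any family of more than $r!\,(q-1)^r$ sets of size $r$ contains $q$ sets whose pairwise intersections are all equal.
\end{theorem}

Fix an odd-ballooning $F$ of $K_{s,t}$ and put $\tau=\tau(F)$. Clearly $\chi(F)=3$. Deleting $s-1$ vertices from $F$ leaves an odd cycle, so $\ex(n,F)\ge h(n,s)$.

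Given a partition $V(G)=W\cup V_1\cup V_2$, put $G_i=G[V_i]$, $w=|W|$ and $\rho=s-1-w$. The edges of $G_1\cup G_2$ are called {\it inner}. For $v\in V_i$ we use the following notation.
\begin{itemize}
\item $N(v)$ and $d(v)$ are the neighborhood and the degree of $v$ in $G_i$, and $N[v]=N(v)\cup\{v\}$.
\item $\overline d(v)$ is the number of non-neighbors of $v$ in $V_{3-i}$.
\item $M(v)$ is the set of non-neighbors of $v$ in $W$, and $m(v)=|M(v)|$.
\end{itemize}
The vertex $v$ is {\it typical} if $d(v)=\rho$ and $\overline d(v)=m(v)=0$. Counting edges gives
\begin{equation}\label{count}
e(G)=|V_1||V_2|+e(W)+w(n-w)+\sum_{v\notin W}\left(\frac{d(v)-\overline d(v)}2-m(v)\right).
\end{equation}

\begin{lemma}\label{structure}
Every $n$-vertex extremal graph $G$ for $F$ has a partition as above with $\rho\ge0$ and $|V_i|=n/2+o(n)$, such that only $o(n)$ vertices of $V_1\cup V_2$ are not typical, and only $o(n)$ inner edges have an end that is not typical.
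\end{lemma}

\begin{proof}
It is enough to show that every sequence of extremal graphs with $n\to\infty$ has a subsequence along which the statement holds. Let $U_1,U_2$ be the classes of $T_2(n)$ in Theorem \ref{stab}. All but $o(n)$ vertices are {\it good}, meaning that they meet only $o(n)$ of the added or deleted edges. A greedy choice of good vertices gives the following.

\smallskip
$(*)$ If $x$ has $\Omega(n)$ neighbors in $U_i$ and $x'$ is adjacent to all but $o(n)$ vertices of $U_i$, then $x$ and $x'$ are joined by a path of any prescribed positive even length whose interior avoids any prescribed bounded set.
\smallskip

Let $\mu(v)$ be the smaller of the numbers of neighbors of $v$ in $U_1$ and in $U_2$. For fixed $\eta>0$ and large $n$, fewer than $20s$ vertices have $\mu(v)\ge\eta n$. Otherwise, by the minimum degree, $10s$ of them have at least $n/5$ neighbors in the same class, say $U_2$. Then $\Omega(n)$ vertices of $U_2$ have at least $s$ neighbors among these, so some $s$ of them have $\Omega(n)$ common neighbors in $U_2$. Take these $s$ vertices as $A$ and $t$ good common neighbors in $U_2$ as $B$. By $(*)$ we get a copy of $F$.

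Pass to a subsequence along which the $j$th largest value of $\mu/n$ converges for each $j\le20s$. Let $W$ consist of the vertices corresponding to positive limits. Then $w<20s$, and each vertex of $W$ has $\Omega(n)$ neighbors in both $U_1$ and $U_2$. Every other vertex has $o(n)$ neighbors in one class $U_i$, uniformly, and we put it in $V_i$. Thus $V_i$ and $U_i$ differ in $o(n)$ vertices. By the minimum degree, $d(v)=o(n)$ and $\overline d(v)=o(n)$ for all $v\notin W$.

Call $v\in V_i$ {\it heavy} if it has a set $S_v$ of $s$ neighbors in $V_i\cup W$. We claim that there are $O(1)$ heavy vertices. Suppose that $V_1$ has too many. Each set arises as $S_v\cup\{v\}$ for at most $s+1$ vertices $v$. So by Theorem \ref{sun}, there are $t+21s$ distinct sets $S_v\cup\{v\}$ whose pairwise intersections all equal one set $Z$, and $|Z|\le s$. Discard those with $v\in Z$ and those for which $S_v\setminus Z$ meets $W$. Let $B$ consist of $t$ of the remaining vertices $v$. Let $A$ consist of $Z$ and $s-|Z|$ vertices of $V_2$ adjacent to all of $B\cup\bigcup_{b\in B}(S_b\setminus Z)$.

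For $a\in Z$, the cycle $C_{a,b}$ is given by $(*)$. For $a\in A\setminus Z$, assign to $ab$ its own vertex $x\in S_b\setminus Z$. Close the path $abx$ by the edge $xa$, or by a good neighbor of $x$ in $U_2$ and a path from $(*)$. This gives a copy of $F$ and proves the claim.

Put $g(v)=(\rho+m(v)-d(v))+m(v)+\overline d(v)$. By \eqref{count},
\[
e(G)\le\frac{n^2}4+\frac{(s-1)n}2-\frac12\sum_{v\notin W}g(v)+O(1).
\]
Since $e(G)\ge h(n,s)$, we get $\sum g(v)\le O(1)$. The heavy vertices contribute at least $-o(n)$ to this sum. For every other vertex, the three terms of $g(v)$ are nonnegative integers. Hence all three vanish for all but $o(n)$ vertices, and these vertices are typical. In particular $\rho\ge0$. Finally, a vertex that is not heavy has $d(v)<s$, and the heavy vertices meet $o(n)$ inner edges.
\end{proof}

From now on, an extremal graph $G$ comes with this partition and $n$ is large. Put $\sigma=e(G)-h(n,s)$ and $\overline e=\overline e(V_1,V_2)$. Let $y$ be the number of non-edges with an end in $W$. With $n'=n-s+1$ we have $|V_1||V_2|\le(n'+\rho)^2/4$ and $\lfloor n'^2/4\rfloor\ge(n'^2-1)/4$. So \eqref{count} gives
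\begin{equation}\label{excess}
\sigma\le\frac{(\rho+1)^2}4+\sum_{v\notin W}\left(\frac{d(v)-\rho}2-m(v)\right).
\end{equation}
If $\rho=0$, it also gives
\begin{equation}\label{excess0}
\sigma\le e(G_1)+e(G_2)-\overline e-y,
\end{equation}
with equality only if $|V_1|$ and $|V_2|$ differ by at most one.

For $v\in V_i$, let $G^v$ be the graph formed by the edges of $G_i-N[v]$ and those edges of $G_{3-i}$ that have an end adjacent to $v$.

\begin{lemma}\label{embed}
The following hold for $i=1,2$.
\begin{enumerate}
\item[\rm(i)] $G[W\cup V_i]$ contains no $K_{s,t}$.
\item[\rm(ii)] For $J\subseteq W$, the graph $G_i$ has no $t$ disjoint stars $K_{1,\rho+|J|+1}$ whose centers $v$ satisfy $M(v)\subseteq J$. Consequently, if $\Gamma\subseteq G_i$ has maximum degree less than $D$, then at most $D^2t$ vertices satisfy $M(v)\subseteq J$ and $d_\Gamma(v)>\rho+|J|$.
\item[\rm(iii)] If $\rho\ge1$, then $d(v)\le\tau-1-\rho^2$ for every $v\in V_i$.
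\item[\rm(iv)] If $\rho=0$, $v\in V_i$ and $d(v)\ge\tau$, then $d(v)+\nu(G^v)\le t-1$.
\item[\rm(v)] If $\rho=0$, then no matching of $t$ inner edges contains $\tau$ edges of $G_i$ that each have an end $v$ with $M(v)=\emptyset$.
\item[\rm(vi)] If $\rho=0$, then $\overline d(v)\le d(v)$ for every $v\in V_i$, and $\overline e\le e(G_i)$.
\end{enumerate}
In particular, by {\rm(iii)} and {\rm(iv)}, $d(v)\le t-1$ for all $v\notin W$.
\end{lemma}

\begin{proof}
Any two vertices of $W\cup V_i$ are joined by paths of every fixed positive even length through typical vertices. This proves (i).

For (ii)--(v) we place $A$ in the union of $W$ and one class, and $B$ in the other class, with $A$ completely adjacent to $B$. If $a\in W$, then $C_{a,b}$ can be completed with typical vertices. If $a\notin W$, we say that an inner edge $xx'$ with $x'\notin A\cup B$ {\it serves} $ab$ in either of two cases:
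\begin{itemize}
\item $x$ is one of $a,b$, and $x'$ is adjacent to the other one;
\item $C_{a,b}$ is not a triangle, $x\notin A\cup B$, and $x$ is adjacent to whichever of $a,b$ lies in the class opposite to $x$.
\end{itemize}
In both cases $ab$ and $xx'$ lie on a cycle of the required length whose other vertices are typical and avoid any given bounded set. Hence $G$ contains $F$ if all pairs $ab$ with $a\notin W$ are served by edges whose ends outside $A\cup B$ are all distinct. We show that this happens when one of (ii)--(v) fails.

(ii) Let $B$ be the set of centers. Let $A$ consist of $W\setminus J$ and $\rho+|J|+1$ typical vertices of $V_{3-i}$. The star at $b$ serves the pairs containing $b$. For the second assertion, take a maximal family of disjoint stars of this kind in $\Gamma$. It covers fewer than $Dt$ vertices, and each vertex to be counted is at distance at most one from these in $\Gamma$.

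(iii) Suppose that $d(v)\ge\tau-\rho^2$, and fix $\max\{0,\tau-\rho^2\}$ inner edges at $v$. By Lemma \ref{structure}, we can choose $\rho$ stars $K_{1,\rho}$ in $G_i$, $t$ stars $K_{1,\rho}$ in $G_{3-i}$, and $t$ spare inner edges, all on typical vertices and disjoint from one another, from $v$ and from the fixed edges. Let $A$ consist of $W$, the vertex $v$ as $a_0$, and the first $\rho$ centers. Let $B$ consist of the other $t$ centers. The star at $b$ can serve any $\rho$ of the $\rho+1$ pairs $ab$ with $a\notin W$. If $C_{a_0,b}$ is not a triangle, serve $a_0b$ by a spare edge. For each of the other $\tau$ vertices $b$, serve one pair by one of the at least $\tau$ chosen edges at $A\setminus W$.

(iv) Let $A=W\cup\{v\}$ with $v$ as $a_0$, and let $B$ consist of typical vertices of $V_{3-i}$. Serve the $\tau$ triangles at $a_0$ by inner edges at $v$. Serve the other cycles by the remaining inner edges at $v$ and a maximum matching of $G^v$.

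(v) Let $A=W\cup\{a_0\}$ with $a_0$ typical in $V_{3-i}$. Let $B$ consist of the $\tau$ given ends and $t-\tau$ typical vertices of $V_i$. The $\tau$ given edges serve the triangles at $a_0$, and the other matching edges serve the other cycles.

(vi) This is the usual symmetrization. Replace $v$, or every vertex of $V_i$, by a vertex with neighborhood $W\cup V_{3-i}$. The new graph is $F$-free, since in any copy of $F$ the new vertices could be exchanged for unused typical vertices of $G$. So the number of edges has not increased, which gives the two inequalities.
\end{proof}

\section{Proof of Theorem \ref{exact}}
\subsection{Proof of the lower bound}
The construction of Peng and Xia works for all cycle lengths.

\begin{lemma}\label{lower}
For $2\le s\le t$, the graph $G_{s,t}$ contains no odd-ballooning of $K_{s,t}$.
\end{lemma}

\begin{proof}
Suppose it contains one. Each vertex of $K_{s-1}$ can be removed from this copy by deleting one vertex of $A\cup B$ together with its cycles. So $G_{s,t}-K_{s-1}$ contains an odd-ballooning of a complete bipartite graph with nonempty classes $A'$ and $B'$, where $|A'|+|B'|=t+1$.

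Let $X$ be a class of $H$. Each odd cycle uses an edge of $H$ and hence meets $X$. Suppose that $X$ misses $\alpha\ge1$ vertices of $A'$ and $\beta\ge1$ vertices of $B'$. Then $X$ contains a new vertex from each of $\alpha\beta$ cycles, so
\[
t-1=|X|\ge t+1-\alpha-\beta+\alpha\beta\ge t,
\]
which is false. Thus one class of $H$ contains $A'$ and the other contains $B'$. Now $A'\cup B'$ avoids an end of each of the $t-2$ deleted edges, so $|A'|+|B'|\le2(t-1)-(t-2)=t$, a contradiction.
\end{proof}

\subsection{Proof of the upper bound}
Let $G$ be extremal and put $Q=t^2-3t+3$. By Lemma \ref{lower}, $\sigma\ge Q$. We must show that $\sigma=Q$, and that $G=G_{s,t}$ if $t\ge4$. Let $\nu_i$ and $\Delta_i$ be the matching number and the maximum degree of $G_i$, and let $\Delta=\max\{\Delta_1,\Delta_2\}$. In case (b) we choose $C_\tau$ large, so $t$ is large in terms of $\tau$. In this subsection the constants in $O(\cdot)$ depend only on $\tau$.

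\begin{claim}\label{c1}
$\rho=0$ and $\Delta\ge\tau$.
\end{claim}

\begin{proof}
Suppose not. By Lemma \ref{embed}(iii), we then have $\rho\le\Delta\le\tau-1$.

In case (b), put $k=\lfloor\tau/2\rfloor-1$. A vertex with a positive term in \eqref{excess} has $m(v)\le k$ and $d(v)>\rho+m(v)$. By Lemma \ref{embed}(ii), at most $2\tau^2t$ such vertices have any given set $M(v)$. Hence $\sigma=O(ts^k)$, which is less than $Q$ if $C_\tau$ is large.

Consider case (a). If $\rho\ge1$, then $\rho\le\Delta\le\tau-1-\rho^2$ forces $\rho=\Delta=1$ and $\tau=3$. Then \eqref{excess} gives $\sigma\le1<Q$. So $\rho=0$, and the nontrivial components of $G_1\cup G_2$ are paths and cycles. Call $v$ {\it free} if $M(v)=\emptyset$. In a nontrivial component $K$ with $x$ free vertices, choose a maximum matching in which the number $\phi$ of edges with a free end is as large as possible. It misses at most one vertex, so $x\le2\phi+1$. If $K$ is a path, then
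\[
e(K)-\sum_{v\in K}m(v)\le x-1\le2\phi.
\]
If $K$ is a cycle, the left side is at most $x\le3\phi$, since $\phi\ge1$ when $x\ge1$. Paths occur only if $\tau\ge2$ and cycles only if $\tau=3$. So in both cases we have the bound $\tau\phi$.

If the chosen matchings have fewer than $t$ edges in total, then $\sum\phi\le t-1$. Otherwise Lemma \ref{embed}(v) gives $\sum\phi\le2(\tau-1)\le\tau+1\le t-1$. By \eqref{excess0}, $\sigma\le\tau(t-1)\le(t-2)(t-1)<Q$, a contradiction.
\end{proof}

Call a vertex $v\in V_i$ {\it big} if $d(v)\ge\tau$, and put $\lambda(v)=d(v)+\nu(G_i-N[v])$. Every inner edge meeting $N[v]$ has an end in $N(v)$, so $\lambda(v)\ge\max\{d(v),\nu_i\}$. At most $\overline d(v)/2$ edges of a matching in $G_{3-i}$ lie outside $G^v$. Hence Lemma \ref{embed}(iv) gives
\begin{equation}\label{big}
\lambda(v)+\nu_{3-i}\le t-1+\overline d(v)/2\qquad\text{for every big }v\in V_i.
\end{equation}
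Put $\kappa=\max\{\tau,3\}$. In the next claim we trade inner edges for missing edges between the classes, as in \cite{EFGG,PX}.

\begin{claim}
$\max\{\nu_1,\nu_2\}>t-\kappa$.
\end{claim}

\begin{proof}
Suppose that $\nu_1,\nu_2\le t-\kappa$. A vertex $v\in V_i$ with $d(v)>t-1-\nu_{3-i}$ is big, and by \eqref{big} its degree exceeds $t-1-\nu_{3-i}$ by at most $\overline d(v)/2$. So we can delete at most $\overline e/2$ edges of $G_i$ to make its maximum degree at most $t-1-\nu_{3-i}$. By Theorem \ref{CH} and \eqref{excess0},
\[
\sigma\le\nu_1(t-\nu_2)+\nu_2(t-\nu_1)\le\max\{t(t-\kappa),\,2\kappa(t-\kappa)\}.
\]
The second inequality holds because the middle expression is linear in each $\nu_i\in[0,t-\kappa]$. The maximum is less than $Q$. For $\kappa=3$ this follows from $t^2-9t+21>0$, and in case (b) it follows from $t\ge2\kappa$.
\end{proof}

We may therefore assume that $\nu_1\ge t-\kappa+1$.

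\begin{claim}\label{c3}
$\Delta_2\le2$.
\end{claim}

\begin{proof}
If $u\in V_2$ is big, then \eqref{big} and Lemma \ref{embed}(vi) give $d(u)+\nu_1\le t-1+d(u)/2$, so $d(u)\le2\kappa-4$. The other vertices of $V_2$ satisfy this bound too. This settles case (a).

In case (b) we show that $\nu_2=0$. Suppose that $\nu_2\ge1$. By Theorem \ref{CH} and Lemma \ref{embed}(vi), $\overline e\le e(G_2)\le2\tau\nu_2$. A big vertex exists by Claim \ref{c1}, so \eqref{big} gives $\nu_1+\nu_2\le3t/2$. Thus $e(G_2)=O(t)$ and $e(G_1)\ge t^2-O(t)$. Only $O(t)$ edges of $G_1$ avoid the big vertices, by Theorem \ref{CH}. Hence $V_1$ contains at least $t-O(1)$ big vertices.

If $\nu_1+\nu_2\ge t$, then by \eqref{big} each of them satisfies
\[
\overline d(v)\ge2(\nu_1+\nu_2-t+1)\ge2\max\{1,\nu_2-\tau+2\}\ge2\nu_2/\tau.
\]
Since $\overline e\le2\tau\nu_2$, there are at most $\tau^2$ of them, a contradiction. So $\nu_1+\nu_2\le t-1$. It follows that $\nu_1\le t-2$, $\nu_2\le\tau-2$ and $\overline e\le e(G_2)=O(1)$.

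Thus all but $O(1)$ vertices $v\in V_1$ have $\overline d(v)=0$, and the big ones among these have $\lambda(v)\le t-2$ by \eqref{big}. If one of them has degree $t-2$, then its neighborhood covers all edges of $G_1$, and $e(G_1)\le(t-2)^2+O(1)$. Otherwise, deleting $O(1)$ edges makes the maximum degree of $G_1$ at most $t-3$, and Theorem \ref{CH} gives the same bound. So $\sigma\le(t-2)^2+O(1)<Q$, a contradiction.
\end{proof}

Fix a vertex $v$ with $d(v)=\Delta$. It is big, and $\Delta\ge1$ since $\sigma>0$. If $v\in V_2$, then $\Delta\le2$ and we exchange the names of the classes. From now on we use only that $v\in V_1$ and $\Delta_2\le2$.

\begin{claim}
$\Delta=t-1$.
\end{claim}

\begin{proof}
Suppose that $\Delta\le t-2$. At most $\Delta^2$ inner edges meet $N(v)$. By Lemma \ref{embed}(iv), $e(G^v)\le f(t-1-\Delta,\Delta)$. Every other inner edge joins two non-neighbors of $v$ in $V_2$. There are at most $\overline d(v)$ such edges because $\Delta_2\le2$. Therefore
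\[
\sigma\le\Delta^2+f(t-1-\Delta,\Delta)-(\overline e-\overline d(v))\le(t-2)\Delta+t-1\le Q.
\]
Equality must hold throughout. So $\Delta=t-2$ and $f(1,\Delta)=\Delta+1$, which means that $\Delta=2$ and $t=4$. Moreover, $G^v$ is a triangle, $\overline e=\overline d(v)$, and four inner edges meet $N(v)$. Two of these four edges are disjoint, and they avoid the triangle. Any vertex $u$ of the triangle is big, and both edges lie in $G^u$. This contradicts Lemma \ref{embed}(iv).
\end{proof}

\noindent{\bf Proof of Theorem \ref{exact}:} This last step is a shorter version of the analysis in \cite{PX}. If $u\in V_1$ has $d(u)=t-1$, then $G^u$ has no edges by Lemma \ref{embed}(iv). This has two consequences.

\smallskip
$(\dagger)$ $N(u)$ covers all edges of $G_1$. In particular, $N(u')\subseteq N(u)$ for each $u'\in V_1$ not adjacent to $u$.

$(\ddagger)$ $e(G_2)\le\overline d(u)$, since $\Delta_2\le2$.
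\smallskip

\noindent Put $N=N(v)$ and $K=\{u\in N:d(u)=t-1\}$. By \eqref{excess0}, $(\dagger)$ and $(\ddagger)$,
\begin{equation}\label{final}
Q\le\sigma\le e(G_1)-y=\sum_{u\in N}d(u)-e(N)-y\le Q-1+|K|-e(N)-y.
\end{equation}
In particular $K\ne\emptyset$.

\medskip
\noindent{\bf Case 1:} Some $u\in K$ has a neighbor in $N$. By $(\dagger)$, every vertex of $K$ is adjacent to $u$ or has the same neighborhood as $u$. So $K$ lies in one component of $G_1[N]$, and $e(N)\ge|K|-1$. Hence equality holds throughout \eqref{final}. Thus $\sigma=Q$ and $y=0$, the edges of $G_1[N]$ form a spanning tree of $K$, and each vertex of $N\setminus K$ has degree $t-2$. Also $|K|\ge2$.

We show that this is impossible for $t\ge4$, by first finding a $K_{2,t-1}$ in $G_1$. If $|K|\ge3$, then two vertices of $K$ are nonadjacent, and they have the same $t-1$ neighbors. Let $K=\{u,u'\}$. By $(\dagger)$, each vertex of the nonempty set $N\setminus K$ has its $t-2$ neighbors in $N(u)\cap N(u')$, a set of size at most $t-2$. So this set has size $t-2\ge2$ and is completely adjacent to $N$. In both cases we have a $K_{2,t-1}$. Since $y=0$, we can add $s-2$ vertices of $W$ to its smaller side and the last vertex of $W$ to its larger side. This contradicts Lemma \ref{embed}(i).

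\medskip
\noindent{\bf Case 2:} Some $u\in K$ has no neighbor in $N$. The sets $N$ and $N'=N(u)$ are disjoint, and both cover all edges of $G_1$. So every edge of $G_1$ joins $N$ to $N'$. With $z=\overline e(N,N')$, we have $\sigma\le(t-1)^2-z-y$.

Let $x\in W$. The set $N'\cup(W-x)$ has $t+s-3$ vertices. By Lemma \ref{embed}(i), at most $s-1$ of them are completely adjacent to the $t$-set $N\cup\{x\}$. Thus $z+y\ge t-2$. It follows that $\sigma=Q$ and $z+y=t-2$. Moreover, all these $t-2$ non-edges join $N\cup\{x\}$ to $N'\cup(W-x)$, and they have distinct ends in the latter set. This is true for every $x\in W$, and also with $N$ and $N'$ interchanged.

Now let $t\ge4$. By the last observation, the non-edges between $N$ and $N'$ form a matching, and a non-edge with an end in $W$ lies inside $W$ and contains every vertex of $W$. If there is such a non-edge, then $s=3$, $y=1$ and $z=t-3\ge1$. In that case, take $u'\in N$ with a non-neighbor in $N'$. The $t$-set $W\cup(N-u')$ has at least three common neighbors in $N'$, contrary to Lemma \ref{embed}(i). So $y=0$, and $G_1$ is $H$ together with isolated vertices.

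The graph $H$ has two vertices of degree $t-1$, so $(\ddagger)$ gives $\overline e\ge2e(G_2)$. Since $\sigma=e(H)$, inequality \eqref{excess0} forces $e(G_2)=\overline e=0$ and balanced classes. Therefore $G=G_{s,t}$. \hfill$\square$

\section{Proof of Theorem \ref{sharp}}
Let $k=\lfloor\tau/2\rfloor-1$, $D=2k+1$ and $q=\lfloor0.9t/\binom{2k+1}k\rfloor$. Let $F$ be an odd-ballooning of $K_{s,t}$ in which all cycles are triangles except for $t-\tau$ cycles through $a_0$. For large $s$ we have $\tau(F)=\tau$.

Start with $K_{s-1}\otimes T_2(n-s+1)$, where $W=V(K_{s-1})$ and $V_1,V_2$ are the two classes. For each $k$-set $M\subseteq W$, place $q$ new disjoint copies of $K_{2k+2}$ in each class, and delete all edges between these cliques and $M$. Call the resulting graph $G$. Each clique gives a net gain of $k+1$ edges, so
\[
e(G)=h(n,s)+2q(k+1)\binom{s-1}k.
\]
The last term exceeds $t^2$ if $s$ is large and $t\le c_\tau s^k$ for a suitable $c_\tau>0$. For $k=1$ it equals $4\lfloor0.3t\rfloor(s-1)$, so $c_\tau=1.1$ works. It remains to show that $G$ is $F$-free when $t$ is large in terms of $k$. Here the constants in $O(\cdot)$ depend only on $k$.

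Suppose that $F\subseteq G$. Name the classes $A,B$ as $P^+,R^+$ so that $|P^+\setminus W|\ge|R^+\setminus W|$. Put $R=R^+\setminus W$, $r=|R|$ and $J=W\setminus R^+$. Then
\[
r\ge|J|+1\qquad\text{and}\qquad|P^+\setminus W|\ge\max\{t+1-r,\ t/2\}.
\]
Inner degrees are at most $D$. So $R$ cannot meet both classes, as this would give $|P^+\setminus W|\le2D$. Say $R\subseteq V_2$. Put $P=(P^+\cap V_1)\setminus\{a_0\}$ and $R_0=R\setminus\{a_0\}$. Then $|P|\ge|P^+\setminus W|-D-1$.

Each pair in $P\times R_0$ carries a triangle. For at most $|J|+Dr\le(D+1)r$ of these triangles, the third vertex lies in $J\cup V_2$. For the others, it is an inner neighbor of the end in $P$. Hence
\[
|P|(r-1-D)\le(D+1)r.
\]
If $r\ge D+2$, this gives $|P|\le(D+1)(D+2)$, which is false. So $r\le D+1$, $|J|\le2k+1$ and $|P|\ge t-O(1)$.

If $R_0\ne\emptyset$, then $t-O(1)$ vertices of $P$ are the centers of disjoint stars in $G_1$ with $|R_0|\ge\max\{1,|J|\}$ edges. These centers are completely adjacent to $W\setminus J$, so the stars lie in cliques whose set $M$ is contained in $J$. If $|J|=k$, then $V_1$ has $q$ such cliques, each holding at most two stars. If $|J|>k$, it has at most $\binom{2k+1}kq$ such cliques, each holding at most one star. If $|J|<k$, it has none. So there are at most $0.9t$ stars, a contradiction.

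Thus $R=\{a_0\}$ and $A=W\cup\{a_0\}$. The vertices of $B$ are completely adjacent to $W$, so they meet no inner edge. Each of the $\tau$ triangles at $a_0$ avoids $W$ and therefore contains an inner edge, which must meet $a_0$. This is impossible, since $\tau>D$. \hfill$\square$

\section{Proof of Theorem \ref{general}}
\subsection{Proof of the lower bound}
The bound $t^2-3t+3$ is Lemma \ref{lower}. We turn to $K_{s,t}^3$. Let $W$ be a set of size $s-1$. A {\it labelled graph} is a graph $\Gamma$ with a set $M(v)\subseteq W$ for each vertex $v$. Let $G(\Gamma)$ be obtained from $K_{s-1}\otimes T_2(n-s+1)$, where $V(K_{s-1})=W$, by placing $\Gamma$ in the class $V_1$ and deleting the edges between each $v$ and $M(v)$. It has $h(n,s)+\gamma(\Gamma)$ edges, where
\[
\gamma(\Gamma)=e(\Gamma)-\sum_v|M(v)|.
\]

\begin{lemma}\label{free}
Suppose that $|N_\Gamma(u)\cup N_\Gamma(v)|\le t$ for every edge $uv$ of $\Gamma$. If $G(\Gamma)$ contains $K_{s,t}^3$, then there are $J\subseteq W$ and $r\in\{|J|+1,\ |J|+1+t-s\}$ such that $\Gamma$ contains $t+1-r$ disjoint stars $K_{1,r}$ whose centers $v$ satisfy $M(v)\subseteq J$.
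\end{lemma}

\begin{proof}
The other class $V_2$ is independent, so one of $A,B$ avoids it. Call that one $P^+$ and the other $R^+$. Put $J=W\setminus R^+$, $R=R^+\setminus W$ and $r=|R|$. Then $r$ has one of the two stated values.

Let $P$ consist of those $v\in P^+$ for which all triangles on the edges from $v$ to $R$ avoid $W$. Each vertex of $J$ excludes at most one vertex of $P^+$, so $|P|\ge|P^+|-|J|=t+1-r\ge1$. Each $v\in P$ lies in $V_1$, and each of its $r$ triangles contains a further vertex of $V_1$. So $v$ has $r$ neighbors in $\Gamma$ outside $P$. Also $M(v)\subseteq J$.

If some $u\in R$ were in $V_1$, then $P\subseteq N_\Gamma(u)$, and $|N_\Gamma(u)\cup N_\Gamma(v)|\ge|P|+r>t$ for $v\in P$. Hence $R\subseteq V_2$, and the new vertices of these triangles are the leaves of the required stars.
\end{proof}

\begin{lemma}\label{cliques}
If $t\ge4s$, then $\ex(n,K_{s,t}^3)\ge h(n,s)+st^2/8$ for large $n$.
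\end{lemma}

\begin{proof}
Let $\Gamma$ consist of $\ell=\left\lfloor(t-s)/\lfloor t/(s+1)\rfloor\right\rfloor$ disjoint copies of $K_t$, with all labels equal to $W$. In Lemma \ref{free} we would have $J=W$ and $r\in\{s,t\}$. But $\Gamma$ has no $K_{1,t}$ and at most $t-s$ disjoint copies of $K_{1,s}$. So $G(\Gamma)$ is $K_{s,t}^3$-free. Since $\ell\ge3(s+1)/4-1\ge s/2$, we have $\gamma(\Gamma)=\ell t(t-2s+1)/2\ge st^2/8$.
\end{proof}

For $(s,t)=(2,8)$, this construction has $\gamma(\Gamma)=60$, which already exceeds $f(7,7)=52$. For the exponential term we use many different labels, placed on dense graphs with few disjoint large stars.

\begin{lemma}\label{random}
There are absolute constants $s_0$ and $c_0>0$ such that, for $t\ge s\ge s_0$ and large $n$,
\[
\ex(n,K_{s,t}^3)\ge h(n,s)+c_0\,s^{5/2}\,t\,(5/4)^s.
\]
\end{lemma}

\begin{proof}
For an integer $a\ge1$ and $m=6a-4$, let $L_m$ be the graph on $[a]\times[a]\times[6]$ in which two distinct vertices are adjacent if they lie in the same row (first coordinate) or the same column (second coordinate). It is $(2m+1)$-regular.

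We claim that for $0\le x\le m$, the graph $L_m$ has at most $1+x/6$ disjoint copies of $K_{1,2m+1-x}$. Suppose it has $j\ge1$ of them. Each has at least $6a-2$ vertices and $(a+1)(6a-2)>6a^2$, so $j\le a$. The stars lie in the union of $j$ rows and $j$ columns, which has $6(2aj-j^2)$ vertices. Hence $2m+2-x\le12a-6j=2m+8-6j$, as claimed.

Let $I$ be the set of $m\equiv2\pmod6$ with $s/6\le m\le s/4-1$. For each $m\in I$, select each $m$-subset $M$ of $W$ independently with probability
\[
p_m=\frac{s}{100\binom{2m}m}.
\]
For each selected $M$, take a copy of $L_{|M|}$ with all labels equal to $M$. Let $\Gamma_0$ be the disjoint union of these copies.

A copy of $L_m$ contributes $3a^2$ to $\gamma(\Gamma_0)$, and $m^2/12\le3a^2\le s^2$. Since $\binom{2m}m\le4^m/\sqrt m$,
\[
\mathbb E\,\gamma(\Gamma_0)\ge\frac s{1200}\sum_{m\in I}m^{5/2}\binom{s-1}m4^{-m}=\Omega\big(s^{7/2}(5/4)^s\big).
\]
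Here we used that $\sum_{m\in I}\binom{s-1}m4^{-m}$ equals $(5/4)^{s-1}$ times the probability that a binomial variable with parameters $s-1$ and $1/5$ lies in $I$. This probability tends to $1/6$. The variance of $\gamma(\Gamma_0)$ is at most $s^2\,\mathbb E\,\gamma(\Gamma_0)$. So by Chebyshev's inequality, $\gamma(\Gamma_0)$ is at least half its mean with probability $1-o(1)$ as $s\to\infty$.

For $J\subseteq W$, let $X_J$ be the sum of $1+(2|M|-|J|)/6$ over the selected sets $M\subseteq J$ with $2|M|\ge|J|$. By the claim, $\Gamma_0$ has at most $X_J$ disjoint stars $K_{1,|J|+1}$ whose labels are contained in $J$. With $x=2m-|J|\ge0$ we have $\binom{|J|}m\le2^{-x}\binom{2m}m$, and different $m$ give different $x$. Therefore
\[
\mathbb E\,8^{X_J}\le\exp\Big(\frac s{100}\sum_{x\ge0}2^{-x}8^{1+x/6}\Big)\le e^{0.28s}.
\]
By Markov's inequality, the probability that $X_J>s/2$ for some $J$ is at most $2^se^{0.28s}8^{-s/2}=o(1)$.

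Fix an outcome with $\gamma(\Gamma_0)=\Omega(s^{7/2}(5/4)^s)$ and $X_J\le s/2$ for all $J$. Let $\Gamma$ consist of $\lfloor t/s\rfloor$ disjoint copies of $\Gamma_0$. Its maximum degree is less than $s/2$, so Lemma \ref{free} applies. If $G(\Gamma)$ contained $K_{s,t}^3$, we would get $t+1-r$ disjoint stars $K_{1,r}$ with labels in a set $J$, where $|J|<r<s/2$. Enlarge $J$ to size $r-1$. Then
\[
t/2<t+1-r\le\lfloor t/s\rfloor X_J\le t/2,
\]
a contradiction. Since $\gamma(\Gamma)\ge\frac t{2s}\gamma(\Gamma_0)$, the lemma follows.
\end{proof}

We can now prove that $\ex(n,K_{s,t}^3)-h(n,s)\ge c\,\Phi(s,t)$. If $s<s_0$, then $\Phi(s,t)=O(t^2)$, and Lemma \ref{lower} suffices because $t^2-3t+3\ge t^2/4$. If $s\ge s_0$ and $t<4s$, then $st^2\le4s^2t$, and Lemma \ref{random} suffices. Otherwise, take the larger of the bounds in Lemmas \ref{cliques} and \ref{random}.

\subsection{Proof of the upper bound}
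Let $F$ be any odd-ballooning of $K_{s,t}$, and let $G$ be extremal for $F$. In this subsection the constants in $O(\cdot)$ are absolute.

By Lemma \ref{embed}(ii) with $J=W$, a maximal family of disjoint stars $K_{1,s}$ in $G_i$ covers fewer than $(s+1)t$ vertices. Delete all inner edges at these vertices, and call the remaining graph $\Gamma_i$. Inner degrees are less than $t$, so at most $(s+1)t^2$ edges of $G_i$ are deleted. The maximum degree of $\Gamma_i$ is less than $s$.

For $0\le2m\le j\le w$, let $n_{j,m}$ be the number of vertices $v$ with $m(v)=m$ and degree $\rho+j+1$ in $\Gamma_1\cup\Gamma_2$. Once $d(v)$ is replaced by the degree in $\Gamma_1\cup\Gamma_2$, only these vertices have a positive term in \eqref{excess}. Hence
\[
\sigma\le O(st^2)+\sum_{m\ge0}\ \sum_{j=2m}^w\frac{j+1-2m}2\,n_{j,m}.
\]
Count the pairs $(v,J)$ in which $v$ is counted by $n_{j,m}$, $M(v)\subseteq J\subseteq W$ and $|J|=j$. Lemma \ref{embed}(ii) gives $n_{j,m}\binom{w-m}{j-m}\le2s^2t\binom wj$, that is,
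\[
n_{j,m}\le2s^2t\binom wm\Big/\binom jm.
\]
So the terms with $m\le2$ contribute $O(s^6t)$. For $m\ge3$ and $j=2m+r$,
\[
\binom jm\Big/\binom{2m}m=\prod_{i=1}^r\frac{2m+i}{m+i}\ge\prod_{i=1}^r\frac{6+i}{3+i}=\frac1{20}\binom{r+6}3,
\]
and the series $\sum_r(r+1)/\binom{r+6}3$ converges. Using $\binom{2m}m\ge4^m/(2\sqrt m)$, we see that the terms with $m\ge3$ contribute at most
\[
O(s^2t)\sum_{m=3}^w\binom wm\Big/\binom{2m}m\le O(s^{5/2}t)\sum_{m=0}^w\binom wm4^{-m}=O\big(s^{5/2}t(5/4)^s\big).
\]
Since $s^6=O(s^{5/2}(5/4)^s)$, we conclude that $\sigma=O(\Phi(s,t))$. This completes the proof of Theorem \ref{general}. \hfill$\square$

\end{document}
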